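\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\av}{av}

\begin{document}

\title{Nodal sets of Laplacian eigenfunctions on the Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension of the level sets of harmonic functions and of the nodal sets of Laplacian eigenfunctions on the Sierpinski gasket. There is one constant $s$, with $0.33<s<0.38$, such that every such set either consists of junction points or has Hausdorff, box and Assouad dimension $s$. No genericity is assumed, and the same holds for all solutions of $\Delta u=Qu$. For harmonic functions we list all exceptional levels. For eigenfunctions we prove a covering estimate of Yau type with sharp exponents. Using spectral decimation, we show that the dimension is $s$ for all higher members of the three basic families of Dalrymple, Strichartz and Vinson.
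\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian manifold, the nodal set of a Laplacian eigenfunction is a hypersurface away from a smaller singular set. Yau's problem asks how its size depends on the eigenvalue; see \cite{DF} for the analytic case. For Kigami's Laplacian on the Sierpinski gasket \cite{K1,St}, the eigenfunctions have been known explicitly since the work of Fukushima and Shima \cite{FS}. However, the more basic question of the \emph{dimension} of their nodal sets has remained open. We answer it in this paper.

Let $V_0=\{q_0,q_1,q_2\}$ be the vertices of an equilateral triangle and $F_i(x)=(x+q_i)/2$. The gasket $\SG$ is the nonempty compact set with $\SG=\bigcup_iF_i\SG$. For a word $w$ of length $|w|=m$, put $F_w=F_{w_1}\circ\cdots\circ F_{w_m}$, and call $F_w\SG$ a \emph{cell of level $m$}. Let $V_m=\bigcup_{|w|=m}F_wV_0$. The points of the countable set $V_*=\bigcup_mV_m$ are the \emph{junction points}. The Laplacian is $\Delta=\frac32\lim5^m\Delta_m$, where $\Delta_mu(x)$ is the sum of $u(y)-u(x)$ over the four neighbors $y$ of $x$ in $V_m$.

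Each $v\in\mathbb R^3$ is the boundary value of a unique harmonic function $h_v$. If a cell has vertices $p_i,p_j,p_k$, the value of $h_v$ at the midpoint of $p_ip_j$ is $\frac15\big(2h_v(p_i)+2h_v(p_j)+h_v(p_k)\big)$. Define matrices $A_w$ by $h_v\circ F_w=h_{A_wv}$, and let $M_w$ be the map induced by $A_w$ on the Euclidean plane $E=\mathbb R^3/\mathbb R(1,1,1)$. All logarithms are to base $2$. Our constant is
\begin{equation}\label{defs}
s=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\|M_w\|.
\end{equation}

An eigenfunction, $-\Delta u=\lambda u$, restricts to an eigenfunction of $-\Delta_m$ for all large $m$. The graph eigenvalues satisfy $\lambda_m=\lambda_{m+1}(5-\lambda_{m+1})$, and the rule above is replaced by the \emph{spectral decimation} formula
\begin{equation}\label{dec}
u(p_{ij})=\frac{(4-\lambda_{m+1})\big(u(p_i)+u(p_j)\big)+2u(p_k)}{(2-\lambda_{m+1})(5-\lambda_{m+1})}.
\end{equation}
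Starting from a graph eigenfunction, and choosing the smaller root $\lambda_{m+1}$ at all but finitely many steps, one gets a family $\{\psi_n\}_{n\ge0}$ ordered by eigenvalue. The member $\psi_0$ uses the smaller root at every step.

Dalrymple, Strichartz and Vinson \cite{DSV} explored the oscillation and the nodal sets of these functions numerically. Qiu and Tian confirmed their conjecture on extrema along edges \cite{QT1}, and later found the order of growth of the number of extrema in the whole gasket \cite{QT2}. The work closest to ours is that of \"Oberg, Strichartz and Yingst \cite{OSY}, who gave a formula for the box dimension of a \emph{generic} level set of a harmonic function. To our knowledge, the dimension was not known for any prescribed uncountable level set or nodal set. Our first result covers every level. Put
\[
D=\big\{\tfrac35(\tfrac35)^n,\ \tfrac45(\tfrac35)^n:n\ge0\big\}.
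\]

\begin{theorem}\label{thm1}
Let $h$ be harmonic with boundary values $a\le b\le c$, and let $a<y<c$. The level set $\{h=y\}$ is contained in $V_*$ in the following cases:

(1) $y=b=\frac{a+c}2$;

(2) $a=b$ and $\frac{c-y}{c-a}\in D$, or $b=c$ and $\frac{y-a}{c-a}\in D$.

In every other case its Hausdorff, box and Assouad dimensions equal $s$.
\end{theorem}

An eigenfunction may vanish on whole cells. We therefore define the \emph{nodal set} $\mathcal N(u)$ as the boundary, in $\SG$, of $Z(u)=\{u=0\}$. No boundary condition is imposed in the next theorem, which is our main result.

\begin{theorem}\label{thm2}
There is a constant $C_0$ with the following property. Let $\Delta u=Qu$ with $Q$ continuous, and let $K$ be a cell of level $m$ with $5^m\ge C_0\|Q\|_\infty$. Then one of the following holds:

(1) $u$ vanishes identically on $K$;

(2) $Z(u)\cap K\subset V_*$;

(3) the Hausdorff, box and Assouad dimensions of $Z(u)\cap K$ equal $s$.

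In particular, the nodal set of every eigenfunction either consists of junction points or has dimension $s$.
\end{theorem}

So a single zero outside $V_*$ forces dimension $s$ in each of its small neighborhoods, unless $u$ vanishes identically there. The upper bound is uniform, and this gives an estimate of Yau type. Let $d_w=\log5$ and $d_S=2\log3/\log5$, so that $\lambda^{-1/d_w}$ is the wavelength.

\begin{theorem}\label{thm3}
Let $\eps>0$, $-\Delta u=\lambda u$ and $5^n\ge\lambda\ge1$. The number of cells of level $n$ meeting $\mathcal N(u)$ is at most
\[
C_\eps\,\lambda^{d_S/2}\big(2^n\lambda^{-1/d_w}\big)^{s+\eps}.
\]
There is a sequence of Dirichlet eigenfunctions with $\lambda\to\infty$ for which this number is at least $c_\eps\lambda^{d_S/2}(2^n\lambda^{-1/d_w})^{s-\eps}$ for all such $n$.
\end{theorem}

Finally, consider the three basic Dirichlet families of \cite{DSV,QT1}. The family $\psi^{(2)}_n$ starts from the values $1,1,1$ on $V_1\setminus V_0$, with $\lambda_1=2$. The family $\psi_n^{(5)}$ starts from $1,-1,0$, with $\lambda_1=5$. The family $\psi_n^{(6)}$ starts on $V_2$, with $\lambda_2=6$ and $\lambda_3=3$. Its values are $2$ at one point $p\in V_1\setminus V_0$, $-1$ at the four neighbors of $p$, $1$ at the remaining midpoints of the two $1$-cells containing $p$, and $0$ elsewhere.

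\begin{theorem}\label{thm4}
For every $n\ge1$, the nodal sets of $\psi_n^{(2)}$, $\psi_n^{(5)}$ and $\psi_n^{(6)}$ have dimension $s$. In particular, this holds for every simple Dirichlet eigenvalue except the first.
\end{theorem}

The nodal set of $\psi_0^{(5)}$ is countable, so alternative (2) of Theorem \ref{thm2} does occur. We do not know whether $\eps$ can be removed from Theorem \ref{thm3}, or whether the $s$-dimensional Hausdorff measure of these sets is positive and finite.

In Kigami's harmonic coordinates \cite{K2}, level sets are slices of a self-affine set by lines. Bounding \emph{every} slice from above is a problem of the type posed by Furstenberg \cite{Fu} and solved for self-similar sets by Shmerkin \cite{Sh} and Wu \cite{W1}; see \cite{ABK} for the self-affine setting. Here we also need a matching lower bound. We use three results from outside the field: Hochman's inverse theorem \cite{H}, the dimension formula of Hochman and Solomyak \cite{HS}, and Evertse's theorem on sums of $S$-units \cite{E}.

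Several ideas are borrowed as well. Section 3 follows Furstenberg in passing to stationary processes. Its entropies are those of the Ledrappier--Young formula \cite{Fe}, and its use of nearby affine functions is modeled on \cite{BHR,W2}. Lemma \ref{density} is a uniform version, for a special system, of a theorem of Algom, Rodriguez Hertz and Wang \cite{ARW}. It uses the $L^1$ rescaling argument of \cite{ARW,JS} and an energy estimate in the manner of \cite{FK}. The use of a recurrent compact set goes back to \cite{MY}.

In Section 2 we find the exceptional levels and show that all other levels keep returning to a fixed distance from them. Section 3 proves an entropy inequality, which gives the upper bound. Section 4 treats most levels of each harmonic function. In Section 5 the entropy inequality is used again to pass from most levels to all non-exceptional ones, which proves Theorems \ref{thm1} and \ref{thm2}. Theorems \ref{thm3} and \ref{thm4} are proved in Section 6.

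\section{Exceptional levels of harmonic functions}

The maps $M_i$ are symmetric, with eigenvalues $\frac35,\frac15$ and principal axes $60^\circ$ apart. For a unit vector $\theta\in E$ and a suitable angle $\varphi$, this gives
\[
\sum_i|M_i\theta|^2=\frac35,\qquad \sum_i|M_i\theta|=\frac15\sum_i\sqrt{5+4\cos(\varphi+2\pi i/3)}.
\]
The last expression lies between $(1+2\sqrt7)/5$ and $(3+2\sqrt3)/5$. Hence $0.33<s<0.38$. The limit in \eqref{defs} exists and is an infimum, by submultiplicativity. We also recall from \cite{K2} that harmonic functions separate the points of $\SG$.

Write $\osc v=\max v-\min v$. The space of \emph{states} is
\[
\cL=\{v\in\mathbb R^3:\osc v=1,\ \min v\le0\le\max v\}.
\]
A state has the form $v=\theta-t(1,1,1)$, where the \emph{direction} $\theta$ is a permutation of some $(0,b,1)$, and $t\in[0,1]$ is the \emph{level}. We write $v=(\theta,t)$ and use the maximum metric in these coordinates. Up to permutations and sign, $v$ is described by its \emph{type} $(b,t)\sim(1-b,1-t)$.

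Put $T_wv=A_wv/\osc(A_wv)$. If $T_wv\in\cL$, we call it a \emph{descendant} of $v$, and a \emph{child} if $|w|=1$. This happens exactly when $h_v$ has a zero in $F_w\SG$. Two words are \emph{incomparable} if neither is a prefix of the other. For $\theta=(0,b,1)$, the vectors $5A_0\theta$, $5A_1\theta$, $5A_2\theta$ are
\begin{equation}\label{children}
(0,\,2b+1,\,b+2),\qquad(2b+1,\,5b,\,2b+2),\qquad(b+2,\,2b+2,\,5).
\end{equation}
Thus $\frac15\le\osc(A_iv)/\osc v\le\frac35$. The value $\frac35$ occurs only if the two coordinates of $v$ other than the $i$-th are equal.

Let $X\subset\cL$ consist of the states with $t\in\{0,1\}$, those of type $(\frac12,\frac12)$, and those of type $(0,t)$ with $1-t\in D$. The set $X$ is closed. Let $\cL_r$ be the compact set of states at distance at least $r$ from $X$.

\begin{lemma}\label{perturb}
Let $\Delta u=Qu$ with $\|Q\|_\infty$ sufficiently small and $u\not\equiv0$. Put $v^w=u\circ F_w|_{V_0}$. Then $v^w\ne0$ for all $w$, and
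\begin{equation}\label{err}
v^{wi}=A_iv^w+O\big(5^{-|w|}\|Q\|_\infty|v^w|\big).
\end{equation}
The cell $F_w\SG$ contains a zero of $u$ other than its vertices if and only if $v^w$ has entries of both signs.
\end{lemma}

\begin{proof}
Let $G$ be the Dirichlet Green operator and $v=u|_{V_0}$. Then $u=h_v-G(Qu)$, so $\|u\|_\infty\le2\max|v_j|$. Let $h$ be a harmonic function with boundary values a permutation of $(1,0,0)$. Then $G1\le Ch$: at distance about $2^{-n}$ from a vertex where $h$ vanishes, $G1=O((3/5)^n)$ and $h\ge c(3/5)^n$. Hence
\[
|u-h_v|\le C\|Q\|_\infty h_{(|v_0|,|v_1|,|v_2|)}.
\]
Apply this to $u\circ F_w$, whose potential is $5^{-|w|}Q\circ F_w$. The assertions follow, because the $A_i$ are invertible and a cell minus its vertices is connected.
\end{proof}

The \emph{state} of a cell containing a zero is $v^w/\osc v^w$. The next lemma uses the arithmetic of the matrices.

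\begin{lemma}\label{arith}
(1) The projective maps of $M_0,M_1,M_2$ generate a free semigroup.

(2) There is $C$ such that, for every line $\theta$ in $E$ and every $n\ge1$, an arc of length $2^{-Cn}$ in the projective line contains $M_w\theta$ for at most $Cn$ words of length $n$.

(3) If $M_w$ has a rational eigenvector, then $w$ is a power of one letter.
\end{lemma}

\begin{proof}
Represent a vector of $E$ as $(0,x,y)$. The maps $B_i=5M_i$ become
\[
B_0=\begin{pmatrix}2&1\\1&2\end{pmatrix},\quad B_1=\begin{pmatrix}3&-1\\0&1\end{pmatrix},\quad B_2=\begin{pmatrix}1&0\\-1&3\end{pmatrix}.
\]
They send $z=\frac{x+y}{x-y}$ to $3z$, $\frac{3(z+1)}{z+5}$ and $\frac{3(z-1)}{5-z}$. Consider these maps over the algebraic closure of $\mathbb Q_3$. They send the disc $U=\{|z|_3<1\}$ to three disjoint subsets of $U$, which proves (1).

Their poles are distinct modulo $3$. So every point is sent into $U$ by at least two of the three maps. A word of length $n$ carrying one given point to another is therefore determined by the time at which the orbit enters $U$ and the letter used at that time. There are $O(n)$ such words.

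For (2), fix one of the words in question, say $w_0$, and put $B_w=5^nM_w$. The integer quadratic forms $\det(B_{w_0}\,\cdot\,,B_w\,\cdot\,)$ have coefficients $O(9^n)$. Their values at a unit vector of $\theta$ are $O(9^n2^{-Cn})$. For large $C$, the determinant of any three of these forms and the resultant of any two are integers of modulus less than $1$, so they vanish. The forms therefore have a common algebraic root, and the previous count applies.

For (3), the $B_i$ have rank one modulo $3$, with a common image that is none of their kernels. So the trace of $B_w$ is prime to $3$, while its determinant is $3^{|w|}$. If the eigenvalues are rational, one of them is $\pm3^{|w|}$. The remark after \eqref{children} then shows that all letters of $w$ agree.
\end{proof}

\begin{lemma}\label{child}
If $v\in X$, all zeros of $h_v$ lie in $V_*$. If $v\in\cL\setminus X$, then $v$ has a child outside $X$, and every infinite chain of successive children outside $X$ shrinks to a zero outside $V_*$.
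\end{lemma}

\begin{proof}
We use \eqref{children}. If $t\in\{0,1\}$, the zeros are vertices. Type $(\frac12,\frac12)$ has one child of the same type and two with $t\in\{0,1\}$. Type $(0,t)$ behaves as follows:
\begin{itemize}
\item if $t>\frac25$, its only child has type $(0,t')$ with $1-t'=\frac53(1-t)$;
\item if $t=\frac25$, the zeros are two midpoints;
\item if $t<\frac25$, it has two children, both of type $(\frac12,\frac52t)$.
\end{itemize}
This proves the first assertion, and the existence of the required child when $b\in\{0,1\}$.

Let $0<b<1$ and $0<t<1$. If $t\ne\frac{b+2}5$, the first or third vector in \eqref{children} gives a child with $0<t'<1$ and $b'\notin\{0,\frac12,1\}$. If $t=\frac{b+2}5$, we may assume $b\le\frac12$. The second vector gives a child with $0<t'<1$. It has $b'\notin\{0,\frac12,1\}$ unless $b=\frac12$, when $v\in X$, or $b=\frac13$, when its type is $(0,\frac23)$ and it is not in $X$.

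Finally, suppose a chain shrinks to a vertex, where $h_v$ vanishes. The sum of the other two values is multiplied by $\frac35$ at each step, and their difference by $\frac15$. They keep opposite signs only in type $(\frac12,\frac12)$.
\end{proof}

We now show that a zero set cannot stay close to $X$ at all places and scales. We use the following case of \cite[Theorem 2]{E}. \emph{If $x_1,\dots,x_k$ are integers composed of the primes $2,3,5$, and no nonempty subsum vanishes, then $|\sum x_j|\ge c(k,\eps)\max|x_j|^{1-\eps}$ for every $\eps>0$.}

\begin{lemma}\label{isolate}
There is $\eta>0$ such that the following holds. If $\Delta u=Qu$, $\|Q\|_\infty\le\eta$, $u\not\equiv0$, and $u$ has a zero $z\notin V_*$, then some cell has its state in $\cL_{3\eta}$.
\end{lemma}

\begin{proof}
Suppose that all states are within $3\eta$ of $X$. Below, $o(1)$ refers to $\eta\to0$, and triples of values are taken up to permutations and nonzero scalars. Call a cell an \emph{entrance} if its values are $(-\eps,b+o(1),1+o(1))$ with $0<\eps=o(1)$ and $b\in\{\frac15,\frac12\}$. Call it a \emph{fork} if its values are $(-3,2,2)+o(1)$. The first vertex of a fork is its \emph{tip}. By our assumption, the error in a fork is in fact $O(\eta)$.

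\textit{Step 1. Every entrance leads to a fork.} Consider the cells shrinking to a vertex $p$. On the $k$-th one, let $S_k$ be the mean of the other two values minus $u(p)$, and let $D_k$ be their difference. Up to the error in \eqref{err}, $S_{k+1}=\frac35S_k$ and $D_{k+1}=\frac15D_k$.

Start from an entrance of level $n$, with $u(p)=-\eps$, and stop at the first $k$ for which the state has $t>\frac12$. Summing the errors gives
\begin{equation}\label{SD}
S_k=(\tfrac35)^kS_0\big(1+O(\eta5^{-n})\big),\qquad D_k=5^{-k}D_0\big(1+O(\eta5^{-n})\big).
\end{equation}
Here $k\to\infty$ as $\eta\to0$, and $t\le\frac56+o(1)$. The state is close to $X$, so the values are close to $(-3,2,2)$ or to $(-4,1,1)$.

Suppose the latter. Then one subcell is close to $(-1,0,1)$, and its middle vertex $p'$ is the midpoint opposite $p$. The quantity $S$ at $p'$ in this subcell equals $\pm\frac3{10}D_k+O(\eta5^{-n-k}S_k)$. Type $(\frac12,\frac12)$ is isolated in $X$, so by induction all cells shrinking to $p'$ are close to $(-1,0,1)$. On the $j$-th of them, the values are therefore $O(4^{-j}S_k)$. But summing the errors again shows that $S$ on that cell is $\pm\frac3{10}(\frac35)^jD_k(1+o(1))$. This is a contradiction for large $j$.

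\textit{Step 2. Successors of a fork.} Take a fork of level $n$ with tip $p$. Let $p_1,p_2$ be the midpoints of the two edges at $p$, and put $e_i=u(p_i)/u(p)=o(1)$. If $e_i\ne0$, there is an entrance with $b=\frac12$ at $p_i$. Its level is $n+1$ if $e_i>0$ and $n+2$ if $e_i<0$. It leads to a fork with tip $p_i$, of some level $n+a_i$, which we call a \emph{successor}. Let $e_1',e_2'$ be the corresponding numbers of the successor at $p_1$. Then
\begin{align}
e_1&=\pm\tfrac12(\tfrac35)^{a_1}\,\frac{1+e_2-2e_1}{1-(e_1'+e_2')/2}\,\big(1+O(5^{-n})\big),\label{f1}\\
e_1'-e_2'&=\pm c\,3^{-a_1}\big(1+O(|e_1|+|e_2|+|e_1'|+|e_2'|+5^{-n})\big),\label{f2}
\end{align}
with $c\in\{\frac23,2\}$, and likewise at $p_2$.

Indeed, in the two cells of level $n+1$ at $p_1$, the quantity $S$ equals $\pm\frac12u(p)(1+e_2-2e_1)$, up to relative error $O(5^{-n})$. At level $n+a_1+1$ it equals $u(p_1)\big((e_1'+e_2')/2-1\big)$. Comparing these by \eqref{SD} gives \eqref{f1}. At the entrance, $|D_0/S_0|=\frac23+O(|e_1|+|e_2|+5^{-n})$. In the successor, $|e_1'-e_2'|$ equals $\frac13|D_k/S_k|$ up to the stated error, where $k=a_1-1$ or $a_1-2$. This gives \eqref{f2}.

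\textit{Step 3. An entrance exists.} Follow the cells containing $z$. By \eqref{children}, if $t<\frac1{10}$, the next state has $b>\frac25$ and $t<\frac13$. From then on, while $t<\frac1{10}$, only the subcell at the minimal vertex contains zeros. The case $t>\frac9{10}$ is symmetric. Since $z\notin V_*$, some cell containing $z$ has $\frac1{10}\le t\le\frac9{10}$.

By the list in the proof of Lemma \ref{child}, after boundedly many further steps $z$ lies in a fork or in a cell close to $(-1,0,1)$. In the first case, some $e_i$ is nonzero and Step 2 gives an entrance. In the second, $z$ eventually leaves the cells at the middle vertex, and it then lies in an entrance with $b=\frac15$.

\textit{Step 4. The contradiction.} Take a fork produced by Step 1, of level $n_0$. It has $|e_1-e_2|\ge c'3^{-n_0}$, so by \eqref{f1} it has a successor with $a_i\le3n_0$. Let $a$ be the least $a_i$ in its whole tree of successors, and let $K$ be a successor attaining it. Then $a\le3n_0$, and $a\to\infty$ as $\eta\to0$. Throughout the tree, $e_i=O((\frac35)^a)$.

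The fork $K$ and all forks below it have level at least $a$. By \eqref{f2}, they satisfy $e_1-e_2=O(3^{-a})$. For these forks put $y_i=e_i/(1-e_i)$. Then \eqref{f1} gives
\[
y_i=\pm\tfrac12(\tfrac35)^{a_i}(1+y')+O(5^{-a})
\]
whenever $e_i\ne0$, where $y'$ is the number $y_1$ of the successor at $p_i$. We iterate three times and use $(\frac35)^4<\frac15$. Up to $O(5^{-a})$, the difference $y_1-y_2$ for $K$ is then a sum of at most six numbers $\pm2^{-j}(\frac35)^m$, with $j\le3$ and $0\le m\le4a$.

On the other hand, \eqref{f2} and $5^{-1/3}<\frac35$ give $y_1-y_2=\pm c3^{-a}+O(5^{-a})$ for $K$. So we have a sum of at most seven terms which is $O(5^{-a})$. The term $c3^{-a}$ is the only one with negative $3$-adic valuation, so it lies in no vanishing subsum. Delete vanishing subsums, multiply by $8\cdot3^{a+1}5^{4a}$, and apply Evertse's theorem. We get $5^{-a}\ge c_\eps3^{-a}2^{-C\eps a}$, which is false for small $\eps$ and large $a$.
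\end{proof}

We fix this $\eta$ from now on. A word $w$ is a \emph{$\rho$-word} for $v$ if
\[
T_wv\in\cL_{2\eta}\quad\text{and}\quad c_0\rho\le\osc(A_wv)\le\rho,
\]
where $c_0$ is the constant in the next lemma. For small $\rho$, the length of a $\rho$-word is comparable to $\log(1/\rho)$.

\begin{lemma}\label{recur}
There is $c_0>0$ such that, for every $r>0$ and all sufficiently small $\rho$ depending on $r$, each $v\in\cL_r$ has two incomparable $\rho$-words.
\end{lemma}

\begin{proof}
We first show that every state outside $X$ has two incomparable descendants outside $X$. Let $Y$ be the set of states for which this fails. It is relatively closed in $\cL\setminus X$. Each $v\in Y$ has a unique child $Tv$ outside $X$, and $T:Y\to Y$ is continuous.

The chain $T^nv$ shrinks to a zero $z\notin V_*$, and all other zeros of $h_v$ lie in $V_*$. Each cell of the chain has at least two zeros on its boundary triangle. So $h_v$ vanishes at two distinct junction points. These give two independent rational equations, and hence $v$ is rational. Thus $Y$ is countable.

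By Lemmas \ref{child} and \ref{isolate} and compactness, every $T$-orbit enters the compact set $Y\cap\cL_\eta$ and returns to it at bounded intervals. If $Y\ne\emptyset$, it therefore contains a nonempty countable compact invariant set. A minimal subset of this set has an isolated point, so it is a periodic orbit. By Lemma \ref{arith}(3), the corresponding chain shrinks to a vertex. This contradicts Lemma \ref{child}.

By Lemma \ref{isolate}, every $v\notin X$ now has two incomparable descendants in $\cL_{3\eta}$. By compactness, every $v\in\cL_r$ has two incomparable descendants in $\cL_{2\eta}$ of depth at most some $k(r)$. Extend both inside $\cL_{2\eta}$ until the oscillation is at most $\rho$, and take $c_0=5^{-k(2\eta)}$.
\end{proof}

\section{An entropy inequality and the upper bound}

A \emph{path process} is an ergodic stationary sequence $(a_n,v_n)_{n\in\mathbb Z}$ of the following kind. The letters $a_n$ lie in a finite alphabet, each letter $a$ carries a nonempty word $w(a)$, and
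\[
v_n=(\theta_n,t_n)\in\cL,\qquad v_{n+1}=T_{w(a_n)}v_n.
\]
Define the filtrations $\cP_n=\sigma(\theta_n;a_k,k<n)$ and $\cF_n=\sigma(v_n;a_k,k<n)$. Put
\[
W_n=w(a_0)\cdots w(a_{n-1}),\qquad r_n=\osc(A_{W_n}\theta_0),\qquad\chi=-\EE\log r_1.
\]
We call the process \emph{branching} if $H(W_n|\cF_0)\ge cn$ for some $c>0$ and all $n$, and the conditional law given $\cF_0$ of the point $\bigcap_nF_{W_n}\SG$ almost surely has no atoms. Here $H$ denotes entropy and $I$ mutual information.

\begin{proposition}\label{rigid}
Every branching path process satisfies $I(a_0;v_0|\cP_0)\ge\chi$.
\end{proposition}

Constants in the proof may depend on the alphabet. Put
\[
\alpha=H(a_0|\cP_0),\qquad\beta=H(a_0|\cF_0),\qquad\delta=(\alpha-\beta)/\chi.
\]
We must show that $\delta\ge1$. With $c_n=\min A_{W_n}\theta_0$, we have
\begin{equation}\label{affine}
t_0=c_n+r_nt_n,
\end{equation}
and $c_n,r_n$ are $\cP_n$-measurable. Let $\tau_j=\min\{n:r_n\le2^{-j}\}$, so that $r_{\tau_j}\asymp2^{-j}$.

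Write $[y]_j=\lfloor2^jy\rfloor$, and let $\iota(Y|\cG)=-\log\PP(Y|\cG)$ be the information function. A superscript $(n)$ means evaluation on the process shifted by $n$. The symbol $\av_j$ means $\limsup_J\frac1J\sum_{j<J}$. We use three elementary facts.

(E1) If $\cG\subset\cG'$, then $\EE\big(\iota(Y|\cG')-\iota(Y|\cG)\big)_+=O(1)$, because the base $2$ exponential of this difference has mean at most $1$.

(E2) A variable with $O(1)$ possible values, given the conditioning, can be inserted or removed at a cost $O(1)$ in $L^1$.

(E3) For $f\ge0$ and every $J$, we have $\frac1J\sum_{j<J}\EE f^{(\tau_j)}\le C\,\EE f$. This holds because $\tau_j\le Cj$, and each integer equals $\tau_j$ for boundedly many $j$.

\begin{lemma}\label{local}
Let $b_L=(a_0,\dots,a_{\tau_L-1})$. As $L\to\infty$,
\begin{equation}\label{exact}
\EE\big|\iota([t_0]_L|\cP_0)-\delta L\big|=o(L).
\end{equation}
There are finite partitions $\cQ_L$ of the directions into arcs such that, with $R_L=([t_0]_L,\cQ_L(\theta_0))$,
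\begin{equation}\label{forget}
I\big([t_0]_L;\cP_0\,|\,\cQ_L(\theta_0)\big)=o(L),\qquad I(b_L;\cF_0|R_L)=o(L).
\end{equation}
\end{lemma}

\begin{proof}
Let $n=\lfloor L/\chi\rfloor$ and $Y=(a_0,\dots,a_{n-1})$. By the ergodic theorem, $Y$ and $b_L$ determine each other up to entropy $o(L)$. Hence $H([t_0]_L|Y,\theta_0)=o(L)$ by \eqref{affine}. The ergodic theorem also gives, in $L^1$,
\[
\iota(Y|\cP_0)=n\alpha+o(L),\qquad\iota(Y|\cF_0)=n\beta+o(L).
\]
By martingale convergence,
\[
H(Y|\theta_0)=\sum_{k<n}H(a_0|a_{-k},\dots,a_{-1},\theta_0)=n\alpha+o(L).
\]

We claim that $H(Y|[t_0]_L,\theta_0)=n\beta+o(L)$. Only the upper bound needs proof. Choose $M$ and a finite partition $\mathcal R$ of $\cL$ with null boundaries such that $H(a_0|a_{-M},\dots,a_{-1},\mathcal R(v_0))<\beta+\eps$. The data $[t_0]_L,\theta_0,a_0,\dots,a_{k-1}$ determine $\theta_k$, and determine $t_k$ within $2^{-L}/r_k$. This error tends to zero in probability, uniformly for $k\le(1-\eps)n$. The chain rule and Fano's inequality give the claim.

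By the claim and (E1), $\iota(Y|[t_0]_L,\cP_0)=n\beta+o(L)$ in $L^1$. Now \eqref{exact} follows from
\[
\iota([t_0]_L|\cP_0)=\iota(Y|\cP_0)+\iota([t_0]_L|Y,\cP_0)-\iota(Y|[t_0]_L,\cP_0).
\]
The two entropy computations give \eqref{forget} with $\theta_0$ in place of $\cQ_L(\theta_0)$. It remains to take $\cQ_L$ fine enough.
\end{proof}

Each quantity in \eqref{forget} is the mean of a relative entropy, which is nonnegative. Also, $I(Y;\cG'|\cG)$ is at most the mean relative entropy of the law of $Y$ given $\cG'\supset\cG$ with respect to any $\cG$-measurable law. So (E3) transfers \eqref{forget} to the times $\tau_j$:
\begin{equation}\label{transfer}
\av_jI([t_{\tau_j}]_L;\cP_{\tau_j}|\cG_j)=o(L),\qquad\av_jI(b_L^{(\tau_j)};\cF_{\tau_j}|\cG_j')=o(L),
\end{equation}
whenever $\sigma(\cQ_L(\theta_{\tau_j}))\subset\cG_j\subset\cP_{\tau_j}$ and $\sigma(R_L^{(\tau_j)})\subset\cG_j'\subset\cF_{\tau_j}$.

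We recall Hochman's inverse theorem \cite[Theorem 2.7]{H}. A \emph{level $k$ component} of a random variable is its law conditioned on its dyadic interval of length $2^{-k}$. Call a component \emph{full} if its next $l$ binary digits have entropy more than $(1-\eps)l$, and \emph{thin} if they have entropy less than $\eps l$.

\emph{Given $\eps$ and $l$, there is $\gamma>0$ such that the following holds for large $m$. Let $\xi,\zeta\in[0,1]$ be independent with $H([\xi+\zeta]_m)<H([\zeta]_m)+\gamma m$. Then at all but $\eps m$ levels $k\le m$, either the component of $\zeta$ is full with probability more than $1-\eps$, or that of $\xi$ is thin with probability more than $1-\eps$.}

Let $\Pi_m(\zeta)$ be the sum over $k<m$ of the probability that the level $k$ component of $\zeta$ is full. For all independent $\xi,\zeta\in[0,1]$ and $\eps<\frac12$, it follows that
\begin{equation}\label{inverse}
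H([\xi]_m)\le\gamma^{-1}\big(H([\xi+\zeta]_m)-H([\zeta]_m)+C\big)+2\Pi_m(\zeta)+C\eps m+Cl.
\end{equation}
Indeed, the bracket is nonnegative, and \eqref{inverse} is trivial if the bracket exceeds $\gamma m$. Otherwise, sum the entropies of the components of $\xi$ over the levels.

\begin{lemma}\label{key}
Suppose $\delta<1$, and put $\Lambda_j=([2^jr_{\tau_j}]_L,\cQ_L(\theta_{\tau_j}))$. Then
\[
\av_jH([t_{\tau_j}]_L\,|\,\cF_0,\Lambda_j)=o(L).
\]
\end{lemma}

\begin{proof}
Write $\tau=\tau_j$ and $\cG=\cP_0\vee\sigma([c_\tau]_j,\Lambda_j)$. Put
\[
\rho=2^{-L}[2^jr_\tau]_L,\qquad\xi=(2^jc_\tau-[c_\tau]_j)/\rho,\qquad\zeta=t_\tau.
\]
Then $\rho\asymp1$, the variables $\xi,\zeta$ are bounded, and \eqref{affine} gives
\begin{equation}\label{sum}
2^jt_0=[c_\tau]_j+\rho(\xi+\zeta)+O(2^{-L}).
\end{equation}
Hence $H([\xi+\zeta]_L|\cG)\le H([t_0]_{j+L}|[t_0]_j,\cP_0)+O(1)$. The average of the right side telescopes, and equals $\delta L+O(1)$ by \eqref{exact}. Since $\xi$ is $\cP_\tau$-measurable, \eqref{exact}, (E3) and \eqref{transfer} show that, on average over $j$,
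\begin{equation}\label{three}
\begin{gathered}
H([\xi+\zeta]_L|\cG)\le\delta L+O(1),\qquad H([\zeta]_L|\cG)=\delta L+o(L),\\
I([\xi]_L;[\zeta]_L|\cG)=o(L).
\end{gathered}
\end{equation}

Next we show that few components of $\zeta$ are full. By (E1), (E2) and \eqref{affine}, $\iota([t_0]_{k+l}|[t_0]_k,\cP_0)$ is at least $\iota([t_{\tau_k}]_l|\cP_{\tau_k})$ minus a term bounded in $L^1$. So \eqref{exact} and (E3) give, uniformly in $L$,
\[
\frac1L\sum_{k<L}\EE\big(\delta l-\iota([t_0]_{k+l}|[t_0]_k,\cP_0)\big)_+=o(l).
\]
By (E3) and (E1) again, the same holds on average over $j$ with $\zeta,\cG$ in place of $t_0,\cP_0$. By \eqref{three}, the mean of $\iota([\zeta]_{k+l}|[\zeta]_k,\cG)$ over $j$ and $k<L$ tends to $\delta l$ as $L\to\infty$. These information functions are therefore within $o(l)$ of $\delta l$ in mean. Fix $\eps<\min(\frac12,1-\delta)$. For large $l$, and then large $L$, the mean of $\Pi_L(\zeta)$, computed conditionally on $\cG$, is at most $\eps L$.

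Now cut the first $L$ digits into blocks of length $m$, and work conditionally on $\cG$. For the $p$-th block, compare two laws. The first is the joint law of the digits of $\xi$ and $\zeta$ in that block, given $[\xi]_{pm}$ and $[\zeta]_{pm}$. The second is the product of the law for $\xi$ given $[\xi]_{pm}$ and the law for $\zeta$ given $[\zeta]_{pm}$. By the chain rule, the mean relative entropies of these pairs sum to at most $I([\xi]_L;[\zeta]_L|\cG)$. For fixed $m$, Pinsker's inequality shows that their average total variation distance tends to zero as $L\to\infty$.

Apply \eqref{inverse} to the product of the two rescaled components in each block, and sum over $p$. The terms for $\xi+\zeta$ sum to at most $H([\xi+\zeta]_L|\cG)+O(L/m)+o(L)$. Using \eqref{three}, we obtain
\[
\av_jH([\xi]_L|\cG)\le C\Big(\eps+\frac1{\gamma m}+\frac lm\Big)L+o(L).
\]
Let $m\to\infty$ and then $\eps\to0$. The left side is thus $o(L)$. Finally, $t_0$ determines $[c_\tau]_j$ up to $O(1)$ choices. By \eqref{sum}, the data $t_0,\cG,[\xi]_L$ determine $[\zeta]_L$ up to $O(1)$ choices.
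\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Suppose $\delta<1$. We will read off the digits of a state from the levels of two of its descendants. By Lemma \ref{key} this costs almost no entropy, which will contradict Lemma \ref{arith}(2).

All entropies below are conditional on $\cF_0$. Fix a large constant $C_1$, and let $K=\lceil C_1N_0/L\rceil$, where $N_0\gg L\gg1$. For $N_0\le N<2N_0$, put
\[
v=v_{\tau_N},\qquad Y_k=\big([v]_{kL},[2^Nr_{\tau_N}]_L\big).
\]
Let $U_k$ be the string of letters from time $\tau_N$ to time $\tau_{N+kL}$. Let $U_k'$ be the same string for a second continuation of the process, conditionally independent of the first given $\cF_{\tau_N}$. We average over $N$ and over $k<K$. Such an average of a nonnegative function of $N+kL$ is bounded, as $N_0\to\infty$, by an absolute constant times $\av_j$.

The linear map associated with $U_k$ has norm at most $2^{-ckL}$ on $E$, and the image of $v$ has oscillation comparable to $2^{-kL}$. So $Y_k$ and $U_k$ determine this image in $E$ with relative error $O(2^{-ckL})$. For $k\ge k_0(L)$ this has three consequences.

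(a) $Y_k,U_k$ determine $\Lambda_{N+kL}$ up to $O(1)$ choices.

(b) $Y_k,U_{k-1}$ determine $R_L^{(\tau_j)}$ up to $O(1)$ choices, where $j=N+(k-1)L$.

(c) $Y_k$, $U_k$ and $[t_{\tau_{N+kL}}]_L$ determine $h_v(z_k)$ within $O(2^{-(k+1)L})$, where $z_k$ is the first vertex of the cell given by $U_k$.

Define $z_k'$ similarly, and fix $\eps>0$. Since there are no atoms, (E3) gives $d_0>0$ such that $|z_k-z_k'|<d_0$ has average probability at most $\eps$. Outside this event, the linear forms $v\mapsto h_v(z_k)$ and $v\mapsto h_v(z_k')$ are uniformly independent. Their values at $v$ are $O(2^{-kL})$. Their common kernel is therefore close to the line through $v$, which is uniformly transverse to the surface $\osc=1$. For large $k$, the two forms are thus bi-Lipschitz coordinates on the part of $\cL$ specified by $Y_k$, with a constant depending only on $d_0$. By (a), (c) and Lemma \ref{key},
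\begin{equation}\label{part1}
H(Y_{k+1}|Y_k,U_k,U_k')\le C\eps L+O_\eps(1)+o(L)\quad\text{on average}.
\end{equation}

We must remove the conditioning on $U_k,U_k'$. Expanding by the chain rule and interchanging the sums gives
\begin{align*}
\sum_{k<K}I(Y_{k+1};U_k,U_k'|Y_k)&=\sum_{1\le k<K}I(Y_K;U_k,U_k'|Y_k,U_{k-1},U_{k-1}')\\
&\le2\sum_{1\le k<K}I(U_k;\cF_{\tau_N}|Y_k,U_{k-1}).
\end{align*}
The inequality uses conditional independence. Put $j=N+(k-1)L$. Then $\cF_{\tau_j}=\cF_{\tau_N}\vee\sigma(U_{k-1})$, and the new part of $U_k$ differs from $b_L^{(\tau_j)}$ by boundedly many letters. By (b) and \eqref{transfer}, the last terms are $o(L)$ on average.

Add this to \eqref{part1}, and choose $\eps$, $L$, $N_0$ in that order. We find that the average over $N$ of $H(Y_K)/N_0$ can be made arbitrarily small.

On the other hand, $Y_K$ determines $\theta_{\tau_N}$ within $O(2^{-C_1N_0})$. If $C_1$ is large, Lemma \ref{arith}(2) shows that it determines $W_{\tau_N}$ up to $O(N^2)$ choices. This word has $W_{\lfloor cN\rfloor}$ as a prefix. Since the process is branching, $H(Y_K)\ge c'N-O(\log N)$. This is a contradiction.
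\end{proof}

Let $N_n$ be the maximum over $v\in\cL$ of the number of words of length $n$ with $T_wv\in\cL$.

\begin{proposition}\label{upper}
$\lim_n\frac1n\log N_n\le s$.
\end{proposition}

\begin{proof}
The limit $p$ exists by submultiplicativity, and we may assume $p>0$. Take a state attaining $N_n$, choose one of its $N_n$ words uniformly, and record the successive letters and states. Average this law over time shifts and pass to a weak limit. We get a stationary process with alphabet $\{0,1,2\}$.

Before the limit, the state at time $k$ is a function of the first $k$ letters. Concavity of conditional entropy therefore gives $H(a_0|a_{-M},\dots,a_{-1},\mathcal R(v_0))\ge p$ in the limit, for all $M$ and all finite partitions $\mathcal R$ with null boundaries. Thus $\beta\ge p$. Invariant events belong to $\cF_0$ modulo null sets, so some ergodic component has $\beta\ge p$.

This component is branching, because $\iota(W_n|\cF_0)/n\to\beta>0$ and a point has at most two addresses. By Proposition \ref{rigid} and Jensen's inequality,
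\[
np\le n(\alpha-\chi)=\EE\log\frac{r_n}{\PP(W_n|\cP_0)}\le\log\Big(C\sum_{|w|=n}\|M_w\|\Big).\qedhere
\]
\end{proof}

\section{Typical levels of harmonic functions}

We use the theorem of Hochman and Solomyak \cite[Theorem 1.1]{HS} in the following form. \emph{Suppose $N$ matrices in $SL_2(\mathbb R)$ have algebraic entries, generate a free semigroup, and generate an unbounded group with no finite orbit on the projective line. Then the stationary measure of the uniform random walk is exact dimensional, of dimension $\min\{1,\log N/(2\chi_0)\}$, where $\chi_0$ is the Lyapunov exponent.}

\begin{lemma}\label{sub}
For every $\eps>0$ there are a closed projective arc $\Theta$, a set $S$ of words of a common length $m$, and $\chi>0$, such that $\kappa=\log\frac{25}3-2\chi>\frac12$ and the following hold.

(1) The cells $F_w\SG$, $w\in S$, are disjoint, and $\#S\ge2^{(s+\chi-\eps)m}$.

(2) For $w\in S$, we have $M_w\Theta\subset\operatorname{int}\Theta$, and $2^{-(\chi+\eps)m}\le|M_w\theta|\le2^{-(\chi-\eps)m}$ for unit $\theta\in\Theta$.

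(3) An arc of length $2^{-\kappa m}$ meets at most $2^{-(\kappa-\eps)m}\#S$ of the arcs $M_w\Theta$.
\end{lemma}

\begin{proof}
Let $k$ be large. By pigeonholing, there are $\chi$ and a set $S_0$ of at least $2^{(s+\chi)k}/(Ck)$ words of length $k$ with $\|M_w\|\asymp2^{-\chi k}$. From $\#S_0\le3^k$ and $\sum_w\|M_w\|^2\le2(\frac35)^k$, we get
\[
s+\log\tfrac53-o(1)\le\chi\le\log3-s+o(1).
\]
Since $s>0.33$, it follows that $\kappa>\frac12$ and $s+\chi>\kappa+\frac25$. The ratio of the singular values of $M_w$ is comparable to $2^{-\kappa k}$.

After discarding all but a fixed proportion of $S_0$, the top right and left singular directions are close to fixed unit vectors $e$ and $e'$. For every nonzero $x$, the vectors $M_ix$ span $E$. Indeed, their sum is $\frac65x$, and the $M_i$ have no common eigenvector. By compactness, one of the three words $u=01i$ has $|\langle e,M_ue'\rangle|\ge c$. Let $\Theta$ be a small arc around $M_ue'$, and put $S_1=\{wu:w\in S_0\}$. These words map $\Theta$ into its interior, and multiply norms on $\Theta$ by factors comparable to $2^{-\chi k}$. Their cells are disjoint, since $F_u\SG$ misses $V_0$.

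Normalize the matrices of $S_1$ to determinant one. By Lemma \ref{arith}(1) and (2), the theorem of Hochman and Solomyak applies. Here $2\chi_0=\kappa k+O(1)$, so the stationary measure $\nu_1$ has dimension $1$.

Fix $\eps'\ll\eps$, with $k$ large enough for $\eps'$. Let $n$ be large, $m=n(k+3)$ and $r=2^{-(\kappa-\eps')m}$. For $w\in S_1^n$, the arc $M_w\Theta$ has length at most $r/4$. For at least half of these words, it contains a point $\theta$ with $\nu_1(B(\theta,r))\le r^{1-\eps'}$. Let $S$ be the set of those words. Properties (1) and (2) hold. If an arc of length $2^{-\kappa m}$ meets several $M_w\Theta$ with $w\in S$, they all lie in one such ball. This gives (3).
\end{proof}

Let $\mu$ be the self-similar measure on $\SG$ giving equal weights to the maps $F_w$, $w\in S$. For a direction $\theta$, we write $\theta\in\Theta$ if the line it spans in $E$ belongs to $\Theta$.

\begin{lemma}\label{density}
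If $\eps$ is small, the measures $(h_\theta)_*\mu$, $\theta\in\Theta$, have densities $g_\theta$ that form a precompact subset of $L^1[0,1]$.
\end{lemma}

\begin{proof}
In this proof we normalize $\theta$ to be a unit vector of $E$. Define $\Psi:\SG\to E$ by $\langle\theta,\Psi z\rangle=h_\theta(z)-h_\theta(q_0)$. This map is continuous and injective, and
\[
\Psi F_wz-\Psi F_wz'=M_w^T(\Psi z-\Psi z').
\]
Let $\nu$ be the stationary measure of $S$ on $\Theta$. On $\Theta$, each $M_w$ with $w\in S$ has projective derivative between $2^{-(\kappa+2\eps)m}$ and $2^{-(\kappa-2\eps)m}$. Iterating Lemma \ref{sub}(3) gives $\nu(J)\le C|J|^b$ for every arc $J$, where $b=\frac{\kappa-\eps}{\kappa+2\eps}$.

We claim that $\Psi_*\mu$ has finite energy of exponent $a=1.1$. Let $x\in E$ have $|x|\ge c$, and put $\ell_n=2^{-(\kappa+2\eps)mn}$. For $w\in S^n$, the arc $M_w\Theta$ has length at least $c\ell_n$. So for every unit $\theta'$ in that arc,
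\[
|M_w^Tx|\ge c\,2^{-(\chi+\eps)mn}\max(|\langle\theta',x\rangle|,\ell_n).
\]
Integrating against $\nu$, the average of $|M_w^Tx|^{-a}$ over $w\in S^n$ is at most $C2^{a(\chi+\eps)mn}\ell_n^{b-a}$. Now split pairs of points according to their longest common prefix in $S^n$, and use the disjointness of the cells. The energy is at most
\[
C\sum_n2^{mn(-s+(a-1)(\chi+\kappa)+O(\eps))}.
\]
This is finite, since $\chi+\kappa<3$ and $s>0.33$.

Let $f$ be the squared modulus of the Fourier transform of $\Psi_*\mu$. Then $\int_{|x|\le R}f\le CR^{2-a}$. By compact support, $f$ is dominated by its convolution with a rapidly decreasing function. On the annulus $R\le|y|\le2R$, the image of $dy\,d\nu(\theta)$ under $(y,\theta)\mapsto y\theta$ gives each unit disc mass $O(R^{-b})$. So the integral of $f(y\theta)$ over this annulus is $O(R^{2-a-b})$. We may assume $b\ge0.95$, and then
\[
\mathcal E(\theta)=\int_{\mathbb R}f(y\theta)|y|^{1/25}\,dy\quad\text{is $\nu$-integrable}.
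\]

Let $\phi_\rho$ be an even smooth approximate identity supported in $[-\rho,\rho]$. Let $\omega(\theta,\rho)$ be the $L^1$ norm of $(h_\theta)_*\mu*(\phi_\rho-\phi_{\rho/2})$. For $\rho\le1$, Cauchy--Schwarz and Plancherel give $\omega(\theta,\rho)\le C\rho^{1/50}\mathcal E(\theta)^{1/2}$. Also, $\omega(\cdot,\rho)$ is $C/\rho$-Lipschitz. Self-similarity and the scale invariance of the $L^1$ norm give
\[
\omega(\theta,\rho)\le(\#S)^{-n}\sum_{w\in S^n}\omega\Big(\frac{M_w\theta}{|M_w\theta|},\frac\rho{|M_w\theta|}\Big).
\]
Choose $n$ with $2^{-(\chi+\kappa/2)mn}\asymp\rho$. In each term, replace the direction by a random direction with law $M_w\nu$. The error is $O(2^{-(\kappa/2-3\eps)mn})$, and these laws average to $\nu$. The bound by $\mathcal E$ now gives $\omega(\theta,\rho)\le C\rho^c$ for some $c>0$, uniformly for $\theta\in\Theta$. Summing over dyadic $\rho$ proves both absolute continuity and precompactness.
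\end{proof}

For $d<s$, let $\Phi^d_\rho(v)$ be the largest value of $\sum2^{-d|w|}$ over sets of pairwise incomparable $\rho$-words for $v$.

\begin{proposition}\label{typical}
Let $0<d<s$ and $\zeta>0$. For all sufficiently small $\rho$ and every direction $\theta$, the set $\{t:\Phi_\rho^d(\theta,t)<1\}$ has Lebesgue measure at most $\zeta$.
\end{proposition}

\begin{proof}
Take the system above with $s-2\eps>d$, and first let $\theta\in\Theta$. By precompactness, there are $K$ and $r>0$, independent of $\theta$, such that
\[
g^*_\theta=g_\theta\,\mathbf 1\{g_\theta\le K,\ (\theta,t)\in\cL_r\}
\]
is within $\zeta$ of $g_\theta$ in $L^1$. Here we use that the levels of the states in $X$ form a countable compact set.

Let $\mathcal W$ be the set of concatenations $w$ of words of $S$ at which $r_w=\osc(A_w\theta)$ first falls below $R\rho$, where $R$ is a large constant. Write $T_w(\theta,t)=(\theta_w,t_w)$, and let $p_w$ be the weight of $w$. Then
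\[
g_\theta(t)=\sum_{w\in\mathcal W}\frac{p_w}{r_w}\,g_{\theta_w}(t_w),\qquad\frac{p_w}{r_w}\le C2^{-(s-2\eps)|w|}.
\]
Define $\tilde g$ by the same sum with $g^*$ in place of $g$. Then $\|\tilde g-g_\theta\|_1\le\zeta$. By Lemma \ref{recur}, each $w$ contributing to $\tilde g(t)$ extends by boundedly many letters to a $\rho$-word for $(\theta,t)$. It follows that $\Phi_\rho^d(\theta,t)\to\infty$ as $\rho\to0$, uniformly on $\{\tilde g\ge\frac14\}$.

By precompactness again, there is a fixed grid of equal intervals such that each $g_\theta$ is within $\zeta$ in $L^1$ of the step function $\bar g$ of its averages. The intervals on which $\bar g\ge\frac12$ carry at least half of the mass. So one of them, $J$, satisfies $\int_J|\tilde g-\bar g|\le4\zeta\int_J\bar g$. Thus $\tilde g\ge\frac14$ on $J$ outside a proportion $8\zeta$.

Now let $\theta$ be arbitrary. Every direction is carried into $\Theta$ by a word of bounded length. Indeed, any $M_w$ with $w\in S$ attracts all lines but one into $\operatorname{int}\Theta$, the remaining line is moved by some $M_i$, and compactness applies. Given an interval $I\subset[0,1]$, take a point where $h_\theta$ equals the midpoint of $I$. Descend along cells containing this point until the range of $h_\theta$ lies in the middle third of $I$, and then steer the direction into $\Theta$.

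Apply the previous paragraph in the resulting cell. We obtain an interval in the middle third of $I$, of length at least $c(\zeta)|I|$, on which $\Phi_\rho^d\ge1$ outside a proportion $8\zeta$. This holds once $\rho$ is small in terms of $|I|$ and $\zeta$. Start with $I=[0,1]$, remove this interval, and repeat in the remaining pieces. After a number of generations depending only on $\zeta$, the remainder has measure at most $\zeta$. This proves the proposition with $9\zeta$ in place of $\zeta$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\begin{proposition}\label{lower}
Let $0<d<s$ and $v\in\cL_\eta$. There is a finite set $\mathcal W$ of pairwise incomparable words such that $\sum_{w\in\mathcal W}2^{-d|w|}>1$, and each $T_wv$ is a state at distance more than $\eta$ from $X$.
\end{proposition}

\begin{proof}
Fix $d<d'<s$ and a small $\zeta$. Take $\rho$ small enough for Lemma \ref{recur} with $r=\eta$, and for Proposition \ref{typical} with $d'$ and $\zeta$. Constants in this proof do not depend on $\zeta$ or $\rho$.

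Divide $\cL$ into closed \emph{boxes}, each the product of an arc of directions and an interval of levels. Take the intervals of equal length, a small fixed multiple of $\rho$, and take the arcs sufficiently short. Then a $\rho$-word for one point of a box sends every point of the box to a state at distance more than $\eta$ from $X$, and has oscillation at most $2\rho$ there.

Consider the boxes meeting $\cL_\eta$. Call a box \emph{good} if it contains a point with $\Phi_\rho^{d'}\ge1$. Assign to it a set of words attaining this value, with probabilities $p(w)\le2^{-d'|w|}\le\frac12$. To each remaining \emph{bad} box, assign two incomparable $\rho$-words of one of its points, each with probability $\frac12$. By Proposition \ref{typical}, at most $C\zeta/\rho$ bad boxes lie over any one arc.

Run the following Markov chain from $v$. At each step, select a box containing the current state by a fixed rule, choose one of its words with the assigned probabilities, and apply $T_w$. The letter of the step is the pair consisting of the box and the word. We claim that the limiting expected frequency of bad boxes is at most $C/\log(1/\zeta)$.

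Take any stationary limit of the time averages of the chain. In this limit the state lies in its box. Moreover, given $\cF_0$ and the box, the word has the assigned law. These properties pass to weak limits by testing against continuous functions, and then to almost every ergodic component. Given $\cF_0$, the probability that $W_n$ is a prefix of any specified infinite word is at most $2^{-n}$. So each such component is branching.

Given the box, the word carries no information about $\cF_0$. Hence Proposition \ref{rigid} gives
\[
\log\frac1{2\rho}\le\chi\le I(a_0;v_0|\cP_0)\le H(\text{box}\,|\,\theta_0)\le\log\frac1\rho+C-\PP(\text{bad})\log\frac1\zeta.
\]
This proves the claim.

The quantity $-\log p(w)-d|w|$ is at least $(d'-d)|w|$ at a good step, and at least $-d|w|$ at a bad step. All the lengths $|w|$ are comparable to $\log(1/\rho)$. So if $\zeta$ is small, there is $N$ for which the concatenation $W$ of the first $N$ words satisfies
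\[
\EE\log\frac{2^{-d|W|}}{\PP(W)}>0.
\]
Let $\mathcal W$ be the set of possible values of $W$. Its words are pairwise incomparable, and Jensen's inequality gives $\sum_{\mathcal W}2^{-d|w|}>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose $C_0$ so that Lemmas \ref{perturb} and \ref{isolate} apply to $u$ rescaled to $K$. Assume $u\not\equiv0$ on $K$.

Fix $\eps>0$. By Proposition \ref{upper}, there is $n$ with $N_n\le2^{(s+\eps)n}$. If the rescaled potential on a subcell of $K$ is small enough, then at most $N_n$ of the cells $n$ levels below it meet $Z(u)$. Otherwise, \eqref{err} and the compactness of $\cL$ would produce a limiting state with more than $N_n$ descendants of depth $n$. The required smallness holds after a number of levels depending only on $\eps$. Iterating, we find that for every subcell $K'$ of $K$ and every $k$,
\begin{equation}\label{count}
\#\{\text{cells $k$ levels below $K'$ that meet }Z(u)\}\le C_\eps2^{(s+\eps)k}.
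\end{equation}
So the Assouad dimension of $Z(u)\cap K$ is at most $s$.

Suppose now that $u$ has a zero $z\in K\setminus V_*$, and let $0<d<s$. Apply Lemma \ref{isolate} to the cells containing $z$. This gives arbitrarily small subcells of $K$ with state in $\cL_\eta$.

The conclusion of Proposition \ref{lower} is open in $v$. So finitely many sets $\mathcal W$ serve all of $\cL_\eta$, with a uniform margin in the distance from $X$. By \eqref{err}, every sufficiently small cell with state in $\cL_\eta$ therefore contains subcells, indexed by one of these sets, whose states are again in $\cL_\eta$.

Iterate this, dividing the mass of each cell among its chosen subcells in proportion to $2^{-d|w|}$. We get a probability measure on $Z(u)\cap K$. The words have bounded length, so every cell of level $k$ has mass at most $C2^{-dk}$. Thus the Hausdorff dimension is at least $d$. Letting $d\to s$ proves (3).

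Finally, $\mathcal N(u)$ is the union of the sets $Z(u)\cap K$ over the cells $K$ of level $m$ on which $u\not\equiv0$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The listed cases are exactly those in which the state of $h-y$ belongs to $X$. Apply Lemma \ref{child} and Theorem \ref{thm2} with $Q=0$.
\end{proof}

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}

\begin{proof}[Proof of Theorem \ref{thm4}]
Each family starts from rational values on some $V_m$, with $\lambda_m\in\{2,3,5\}$. In each case there is a cell $K$ of level $m$ whose vertex values are nonnegative and not all zero. For $\psi_n^{(2)}$ and $\psi_n^{(5)}$, take $m=1$ and the values $(0,1,1)$ and $(0,1,0)$. For $\psi_n^{(6)}$, take $m=3$. Formula \eqref{dec}, applied to a $2$-cell with values $(0,1,-1)$, gives a $3$-cell with values $(1,\frac12,0)$.

Let $R(x)=x(5-x)$, and let $R^k$ be its $k$-th iterate. We claim that $R^k(x)-\lambda_m$ is irreducible over $\mathbb Q$. Modulo $5$, it equals $-(x^{2^k}+\lambda_m)$. For $\lambda_m=5$, Eisenstein's criterion applies. For $\lambda_m=2$ or $3$, a root over $\mathbb F_5$ has multiplicative order $2^{k+2}$. Since $5$ has order $2^k$ modulo $2^{k+2}$, this root has degree $2^k$. The claim follows.

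Thus the numbers $\lambda_{m+k}$ belonging to the different members of a family are Galois conjugate. By \eqref{dec}, so are the values of these members at any point of $V_{m+k}$. For $\psi_0$ we have $\lambda_{m+k}<2$ for all $k\ge1$, so all coefficients in \eqref{dec} are positive. Hence $\psi_0$ is positive at every junction point of $K$ other than its vertices. By conjugacy, no $\psi_n$ vanishes at such a point.

Let $n\ge1$, and let $j>m$ be the first level at which the larger root is chosen. Then $\lambda_j>2$. On a cell of level $j-1$ in $K$, formula \eqref{dec} shows that the sum of the three midpoint values is $2/(2-\lambda_j)$ times the sum of the vertex values. So $\psi_n$ takes both signs in $K$, and has a zero there other than a vertex. This zero is not in $V_*$, and $\psi_n$ vanishes identically on no subcell of $K$. Theorem \ref{thm2} now gives dimension $s$.

The simple Dirichlet eigenvalues are exactly those of the $\psi_n^{(2)}$, and $\psi_0^{(2)}$ is the ground state \cite{FS,St}. This gives the last assertion.
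\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Choose $m$ with $5^m\asymp\lambda$ and $5^m\ge C_0\lambda$. Then $3^m\asymp\lambda^{d_S/2}$ and $2^m\asymp\lambda^{1/d_w}$. For $n<m$ the upper bound is trivial. For $n\ge m$, apply \eqref{count} to each cell of level $m$ on which $u\not\equiv0$. This counts at most $C_\eps3^m2^{(s+\eps)(n-m)}$ cells. Every other cell of level $n$ meeting $\mathcal N(u)$ touches one of them, so the upper bound follows.

For the lower bound, take $u=\psi_1^{(6)}$. Near each point of $V_0$ it is antisymmetric or identically zero, so its values and normal derivatives on $V_0$ vanish. Let $u_k$ equal $u\circ F_w^{-1}$ on each cell $F_w\SG$ of level $k$. Then $u_k$ is a Dirichlet eigenfunction whose eigenvalue is $5^k$ times that of $u$. By Theorem \ref{thm4}, its nodal set meets at least $c_\eps3^k2^{(s-\eps)(n-k)}$ cells of level $n\ge k$. This is the required estimate.
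\end{proof}

\end{document}
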